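\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lb}{\underline L}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathbf H}
\newcommand{\Din}{D_{\rm in}}
\newcommand{\Dout}{D_{\rm out}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\dvo}{\dv_\omega}

\begin{document}

\title[Price's law for the Maxwell field]{Price's law for the Maxwell field on nonstationary and radiating space-times}
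\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Maxwell system on time dependent asymptotically flat space-times, which may contain a black hole and may carry gravitational radiation. Assuming only a weak form of local energy decay, we prove peeling estimates and the local decay rate $t^{-4-\sigma}$. Here $\sigma\in[0,1]$ measures how close a few components of the metric are to being stationary near null infinity. The rate is optimal for every $\sigma$. The metrics for which Metcalfe, Tataru and Tohaneanu obtained the rate $t^{-4}$ have $\sigma=1$, and so do radiating metrics of Bondi--Sachs type. Both therefore obey Price's $t^{-5}$ law. No zero resolvent bound is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the rate at which a localized electromagnetic field decays on a time dependent asymptotically flat background. For the Schwarzschild metric, Price \cite{Price} predicted the rate $t^{-5}$ on compact sets. Our aim is to find out to what extent this remains true with no symmetry and no stationarity, when all that is known about the interior of the space-time is a local energy estimate.

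For scalar waves, the passage from local energy decay to Price's $t^{-3}$ law is due to Tataru \cite{Tat} in the stationary case, and to Metcalfe, Tataru and Tohaneanu \cite{MTT0} in the nonstationary case. The latter authors treated the Maxwell system in \cite{MTT}, which is our starting point. From weak local energy decay and a zero resolvent bound they derived peeling estimates and the rate $t^{-4}$, one power short of the prediction.

Much more is known on exact black holes. Energy and decay estimates were proved in \cite{Blue,AB,StTat,BT}. Ma \cite{Ma} obtained Price's law on Schwarzschild with an $\epsilon$ loss. The sharp asymptotics of the extreme components were found by Ma and Zhang \cite{MZ} on slowly rotating Kerr, and by Millet \cite{Millet} in the full subextremal range. These sharp results rely on stationarity and on the Teukolsky equation. General theories for wave equations on dynamical backgrounds were developed by Hintz \cite{H1,H2} and by Luk and Oh \cite{LO}. The latter work shows that time dependence near null infinity tends to slow the decay down. For instance, the rate $t^{-5}$ for the $\ell=1$ mode of a scalar wave becomes $t^{-4}$. One might therefore suspect that the rate in \cite{MTT} cannot be improved.

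We show that it can, and we strengthen the main theorem of \cite{MTT} in four ways.
\begin{enumerate}
\item On the space-times of \cite{MTT}, every component of the field gains a factor $\la t-r\ra^{-1}$. This is the full Price law, with no loss.
\item The same holds on radiating space-times, where the $r^{-1}$ part of the metric is neither stationary nor spherically symmetric.
\item The zero resolvent bound and the uniform energy bound are not needed, and the local energy estimate may lose any number of derivatives.
\item The rate $t^{-4}$ holds without the assumption $\partial g_{sr}=O(r^{-3})$ of \cite{MTT}. In between there is a scale of conditions which give $t^{-4-\sigma}$, and each of these rates is attained.
\end{enumerate}
Like the theorem in \cite{MTT}, ours is conditional on local energy decay. This is known for the spherically symmetric black holes of \cite{StTat}, and we prove what is needed for small radiating perturbations of Minkowski space. We do not prove it for Kerr or its perturbations.

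The proof has two parts. In the interior of the light cone we subtract three terms of a Born series. What remains decays so fast in space that local energy decay can be applied to it directly, and this replaces the zero resolvent bound. Near the cone we use the scalar wave equation for the radial flux, as in \cite{Price,Blue,StTat}. The terms in it which could produce a $t^{-4}$ tail turn out either to be time derivatives or to have no $\ell=1$ component. The second property is a form of the conservation of the electromagnetic Newman--Penrose constants \cite{NP,ENP}. The link between such constants and tails is developed in \cite{AAG,Ma}, and the idea of reading off the tail from the low harmonics of an expansion at null infinity is that of \cite{LO}. The iteration between the two regions follows \cite{MTT0,MTT}.

\section{Notation and setup}

\subsection{Notations}
We write $x=r\omega$ with $\omega\in\Sp$, and set
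\[
u=t-r,\quad v=t+r,\quad L=\partial_t+\partial_r,\quad \Lb=\partial_t-\partial_r,\quad \nu=\la u\ra/\la v\ra .
\]
Note that $\la r\ra\nu\gtrsim1$. By $e_A$ we denote a Euclidean orthonormal frame tangent to the spheres, and by $\nabla_\omega,\dvo,\Delta_\omega$ the operators of the unit sphere. The Minkowski metric is $m$, and $\Box^{-1}$ is the forward inverse of $\Box=\partial_t^2-\Delta$. For dyadic $R\ge1$ we let $A_R=\{\la r\ra\approx R\}$.

Let $Z=\{\partial,\Omega,S\}$ consist of the translations, the rotations and the scaling field
\begin{equation}\label{S}
S=t\partial_t+r\partial_r=\tfrac12(vL+u\Lb).
\end{equation}
For a weight $w$ we write $f\in S^Z(w)$ if $|Z^jf|\le c_jw$ for all $j$. Tensors are measured by their Cartesian components. Where $r\gtrsim1$ one may replace $\partial$ by $\partial_t,\partial_r$. The collection of Lie derivatives of $F$ of order at most $j$ along $Z$ is $F^{\le j}$, and $\bar G$ is the average of a form $G$ over $SO(3)$.

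All statements about these classes are quantitative: each seminorm in a conclusion is bounded using finitely many of the seminorms and estimates in the hypotheses.

\subsection{Space-times}
We consider smooth Lorentzian metrics $g$ on $\mathcal M$ such that:
\begin{itemize}
\item[(i)] The slices $t=const$ are uniformly space-like: $-g^{00}\gtrsim1$ and $|\det g|\gtrsim1$.
\item[(ii)] $g$ is asymptotically flat of order $\sigma\in[0,1]$, as defined below.
\item[(iii)] Either $\mathcal M=\R^+\times\R^3$, or $\mathcal M=\R^+\times\{r\ge R_0\}$ and the boundary $r=R_0$ is space-like and outgoing (the black hole case).
\end{itemize}

\begin{definition}\label{d:af}
The metric is asymptotically flat of order $\sigma$ if $g=m+g_{lr}+g_{sr}$, where
\begin{equation}\label{glr}
g_{lr}=\chi_0(r)\Big(\frac{2M}{r}\,du^2+(\dvo C)_A\,du\,d\omega^A+r\,C_{AB}\,d\omega^Ad\omega^B\Big).
\end{equation}
Here $\chi_0$ is a cutoff to large $r$, $M=M(t,x)$ is a function, $C=C(u,\omega)$ is a symmetric trace-free tensor on $\Sp$, and
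\begin{gather}
M\in S^Z(1),\qquad \partial M\in S^Z(\la r\ra^{-1}+\la u\ra^{-1}),\qquad |\partial_u^j\nabla_\omega^lC|\le c_{jl}\la u\ra^{-j},\label{af1}\\
g_{sr}\in S^Z(\la r\ra^{-1}\nu),\qquad \partial g_{sr}\in S^Z(\la r\ra^{-2}).\label{af2}
\end{gather}
In addition, with $\hat g_{sr}$ the trace-free part of $g_{sr}(e_A,e_B)$, we require for $r\ge1$ that
\begin{equation}\label{af3}
\partial_tg_{sr}(L,L),\quad \partial_tg_{sr}(L,e_A),\quad \partial_t\hat g_{sr},\quad g_{sr}(L,L)\,\partial_uC\ \in\ S^Z(r^{-2}\nu^{\sigma}).
\end{equation}
\end{definition}

Any $g_{sr}\in S^Z(\la r\ra^{-2})$ satisfies \eqref{af2}. Condition \eqref{af3} follows from \eqref{af1}, \eqref{af2} if $\sigma=0$, and in general it is a restriction only near null infinity.

Formula \eqref{glr} is the leading part of the Bondi--Sachs expansion \cite{Sachs}, with mass aspect $M$ and shear $C$. The coefficient of $du\,d\omega^A$ is the one given by the Einstein equations. In Bondi gauge $g_{sr}(L,L)=g_{sr}(L,e_A)=0$, and in vacuum the $r^{-2}$ term of $\hat g_{sr}$ does not depend on $u$. Thus a metric with such an expansion has order $1$ as soon as \eqref{af1}, \eqref{af2} hold and the time derivative of the $O(r^{-3})$ remainder in $\hat g_{sr}$ is in $S^Z(\la u\ra r^{-3})$.

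\subsection{The Maxwell system}
We study smooth real two-forms $F$ which solve
\begin{equation}\label{max}
dF=G_1,\qquad d*F=G_2 .
\end{equation}
We call $F$ \emph{chargeless} if $F$ and $*F$ have zero integral over every sphere $\{t,r=const\}$. In that case $\bar G_1=\bar G_2=0$.

\subsection{Local energy norms}
We use the norms
\[
\|F\|_{LE^k}=\sup_R R^{-\frac12}\|\partial^{\le k}F\|_{L^2(\R^+\times A_R)},\qquad
\|G\|_{LE^{*,k}}=\sum_R R^{\frac12}\|\partial^{\le k}G\|_{L^2(\R^+\times A_R)} .
\]

\begin{definition}\label{d:led}
Weak local energy decay holds if for each $k$ there is $k'$ so that
\begin{equation}\label{led}
\|F\|_{LE^k}\lesssim_k\|G_1\|_{LE^{*,k'}}+\|G_2\|_{LE^{*,k'}}
\end{equation}
for all chargeless solutions of \eqref{max} which vanish near $t=0$ and have compactly supported sources.
\end{definition}

The property with the same name in \cite{MTT} implies this one, with $k'=k+1$. It also includes a uniform energy bound and weighted bounds for the radial part, which we do not use.

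\section{The main result}

We first recall the earlier result. It is formulated in normalized coordinates, in which, up to a conformal factor and for large $r$,
\begin{equation}\label{old}
g=-dt^2+dr^2+\varrho(r)^2d\omega^2+g_{sr},\qquad g_{sr}\in S^Z(r^{-2}),\quad \partial g_{sr}\in S^Z(r^{-3}),
\end{equation}
with $\varrho-r\in S^Z(1)$.

\begin{theorem}[\cite{MTT}]
Let $g$ satisfy (i), (iii) and \eqref{old}. Assume the weak local energy decay and the zero resolvent bound of \cite{MTT}. Then the estimates \eqref{peel} below hold with $\sigma=0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $g$ satisfy (i), (ii), (iii) with $\sigma\in[0,1]$, and assume weak local energy decay in the sense of Definition~\ref{d:led}. Let $F$ solve \eqref{max}, with $F(0)$, $G_1$ and $G_2$ supported in $\{t\ge r-R_1\}$. Then for each $j$ there is $N$ so that
\begin{equation}\label{peel}
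\begin{split}
|F^{\le j}(\Lb,e_A)|&\lesssim \kappa\,\la t\ra^{-1}\la t-r\ra^{-3-\sigma},\\
|F^{\le j}(\Lb,L)|+|F^{\le j}(e_A,e_B)|&\lesssim \kappa\,\la t\ra^{-2}\la t-r\ra^{-2-\sigma},\\
|F^{\le j}(L,e_A)|&\lesssim \kappa\,\la t\ra^{-3}\la t-r\ra^{-1-\sigma},
\end{split}
\end{equation}
where
\[
\kappa=\|F(0)\|_{H^N}+\sum_{i=1}^2\Big(\|\la t\ra^{\frac72+\sigma}\la r\ra^{-1}G_i^{\le N}\|_{LE^*}+\|\la t\ra^{\frac72+\sigma}\la r\ra\bar G_i^{\le N}\|_{LE^*}\Big).
\]
In particular $|F|\lesssim\kappa\la t\ra^{-4-\sigma}$ for $r\le t/2$.
\end{theorem}

For $\sigma=1$ the rates for the extreme components are those of generic solutions on Schwarzschild \cite{MZ}. The local rate is in fact optimal in the whole range.

\begin{theorem}\label{sharp}
For each $\sigma\in[0,1]$ there are metrics on $\R^+\times\R^3$, asymptotically flat of order $\sigma$ and arbitrarily close to $m$, with the following properties. The estimate \eqref{led} holds with $k'=k$ up to any prescribed order, \eqref{peel} holds up to any prescribed order, and some solution with $G_1=G_2=0$ and $C_0^\infty$ data satisfies $|F(t,0)|\gtrsim t^{-4-\sigma}$ for all large $t$.
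\end{theorem}

Section~\ref{s:null} rewrites the system in a null frame, and Section~\ref{s:flat} contains three estimates in Minkowski space. In Section~\ref{s:vf} we remove the charges and the sources and commute with $Z$. Section~\ref{s:int} deals with the interior of the cone. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{s:proof} and~\ref{s:sharp}.

\subsection{The case of the metrics in \cite{MTT}}
We check that the metrics \eqref{old} have order $1$. We only assume $\varrho'-1\in S^Z(r^{-1})$, which allows for the logarithm in $\varrho-r$ that occurs on Schwarzschild and Kerr. Keeping $u$ and $\omega$, define
\[
\frac1{\tilde r}=\int_r^\infty\frac{ds}{\varrho(s)^2},\qquad \tilde t=u+\tilde r .
\]
Then $\tilde r/\varrho-1\in S^Z(r^{-1})$ and $\tilde r-r=O(\log r)$. We interpolate between this map and the identity at a radius so large that the initial slice is unchanged near the support of $F$. The system is conformally invariant, and
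\[
(\tilde r/\varrho)^2(-dt^2+dr^2+\varrho^2d\omega^2)=-d\tilde t^2+d\tilde r^2+\tilde r^2d\omega^2+\big(1-(\tilde r/\varrho)^2\big)du^2 ,
\]
which is $m+g_{lr}$ with $C=0$. The new scaling field is $S+\ell L$, where $\ell=\varrho^2/\tilde r-r=O(\log r)$ and $\ell'\in S^Z(r^{-1})$. By \eqref{S}, $L$ maps $S^Z(w)$ to $S^Z(\nu w)$. Since $1+\nu\log^jr\lesssim r\nu$, the old class $S^Z(w)$ is contained in the new class $S^Z(r\nu w)$. Thus in the new coordinates $g_{sr}\in S^Z(r^{-1}\nu)$ and $\partial g_{sr}\in S^Z(r^{-2}\nu)$, and the metric has order $1$. Neither \eqref{led} nor the bounds \eqref{peel} for $F$ are affected by the change of coordinates.

If $\varrho-r\in S^Z(1)$, as in \cite{MTT}, then $\ell\in S^Z(1)$, so the classes $S^Z$ and the norm $\kappa$ are unchanged as well. In that case $g_{sr}\in S^Z(r^{-2})$ alone gives order $0$.

\section{The Maxwell system in a null frame}\label{s:null}

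\subsection{Preliminary reductions}
We set $p=4+\sigma$ and normalize $\kappa=1$. We fix $R_*\gg1+R_0$ so that $\chi_0=1$ and $|g-m|\ll1$ for $r\ge R_*$.

Since $g_{lr}(L,\cdot)=0$, we have $g^{-1}(du,du)=O(\la u\ra r^{-2})$, while $g^{-1}(du,dr)=-1+O(r^{-1})$. Hence for large $R$ the hypersurface $\{u=-R+R^{3/2}/r,\ r\ge R/2\}$ is space-like, and $F$ is supported in $\{u\ge-R\}$. We multiply $F$ by a cutoff in time which vanishes for $t\le1$ and equals one for $t\ge2$. By local in time energy estimates, the new sources still have $\kappa\lesssim1$. Finally we translate time, which does not change the classes $S^Z$. We may thus assume that the initial time is $t_0\ge20R_*$, and that $F$ vanishes both for $t\le t_0+1$ and for $u\le10$. We extend $F$ by zero and work in the cone $\{u\ge1\}$, which we cover by
\[
\Din=\{r\le t/2\},\qquad \Dout=\{r\ge t/8\}.
\]
We fix a cutoff $\chi(r)$ which vanishes for $r\le R_*$ and equals one for $r\ge2R_*$, and a cutoff $\zeta(r/t)$ which vanishes for $r\le t/4$ and equals one for $r\ge t/2$.

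We keep track of decay with the classes
\[
[k,\lambda]=S^Z(t^{-k}u^{k-\lambda}).
\]
Here $k$ is the rate at null infinity and $\lambda$ is the rate in $\Din$. These classes decrease as either index increases, and the indices add under multiplication. In $\Dout$ we have $r^{-1}\in[1,1]$, $u^{-1}\in[0,1]$ and, by \eqref{S}, $L[k,\lambda]\subset[k+1,\lambda]$. By $\partial_t[k,\lambda]$ we mean the set of time derivatives of elements of $[k,\lambda]$.

\subsection{The first order system}
Any complex two-form can be written as $\F=\iota_\Psi dx-i\,dt\wedge\E$, where $dx$ is the Euclidean volume form and $\Psi,\E$ take values in $\mathbb C^3$. The equation $d\F=\G$, with $\G=\rho\,dx+dt\wedge\iota_Jdx$, reads
\begin{equation}\label{vec}
\partial_t\Psi+i\curl\E=J,\qquad \dv\Psi=\rho .
\end{equation}
We call $\F$, or $\Psi$, chargeless if $\Psi$ has zero flux through all the spheres $\{t,r=const\}$.

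Write $g=-\alpha^2dt^2+\mathsf g_{jl}(dx^j+\beta^jdt)(dx^l+\beta^ldt)$. For a suitable orientation, the forms $F+i*F$ are spanned by $\theta^2\wedge\theta^3-i\theta^0\wedge\theta^1$ and its cyclic permutations, where $\theta$ is an orthonormal coframe with $\theta^0=\alpha\,dt$. They are therefore characterized by the constitutive law (cf.\ \cite{Pleb})
\begin{equation}\label{A}
\E=\A\Psi:=\frac{\alpha}{\sqrt{\det\mathsf g}}\,\mathsf g\Psi-i\,\beta\times\Psi .
\end{equation}
From now on $\F=F+i*F$ and $\G=G_1+iG_2$. The matrix $h=\A-1$ is Hermitian, and
\begin{equation}\label{h}
h\in S^Z(\la r\ra^{-1}),\qquad \partial h\in S^Z(\la r\ra^{-2}+\la r\ra^{-1}\la u\ra^{-1}).
\end{equation}
With $\mathcal PV=(\partial_tV+i\curl(\A V),\ \dv V)$, the hypothesis \eqref{led} says that
\begin{equation}\label{led2}
\|V\|_{LE^k}\lesssim\|\mathcal PV\|_{LE^{*,k'}}
\end{equation}
whenever $V$ is chargeless, vanishes near the initial time, and $\mathcal PV$ has compact support.

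\subsection{The null decomposition}
We split a vector as $V=V_++V_0\,\omega+V_-$, where $i\omega\times V_\pm=\pm V_\pm$, and write $V_\pm=\Pi_\pm V$ and $\nabla_\pm=\Pi_\pm\nabla_\omega$. Then
\[
r(i\curl V)_\pm=\pm\big(\partial_r(rV_\pm)-\nabla_\pm V_0\big),\qquad r(i\curl V)_0=-\dvo(V_+-V_-).
\]
We have $\dvo\nabla_\pm=\frac12\Delta_\omega$. As there are no harmonic one-forms on $\Sp$, it follows that
\begin{equation}\label{hodge}
V_\pm=\mathcal D_\pm\dvo V_\pm,\qquad \mathcal D_\pm=2\nabla_\pm\Delta_\omega^{-1}.
\end{equation}
Here and below, inverses on $\Sp$ are extended by zero on the kernel. All these angular operators commute with $\partial_t,\partial_r,S$ and preserve our classes.

We define $a=a_+$, $b=b_-$, the scalars $c,\psi$ and the vector $n$ by
\[
a+c\,\omega+b=\frac r2(\E+\Psi),\qquad n=\frac r2(\E-\Psi),\qquad \psi=r^2\Psi_0=r(c-n_0).
\]
The null components of $r\F$ are
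\begin{equation}\label{comp}
\begin{aligned}
r\F(\Lb,e_A)&=-2i(a+n_-)\cdot e_A,& r\F(\Lb,L)&=-2i(c+n_0),\\
r\F(L,e_A)&=-2i(b+n_+)\cdot e_A,& r\F(e_1,e_2)&=c-n_0,
\end{aligned}
\end{equation}
and \eqref{vec} becomes
\begin{align}
La&=\nabla_+(r^{-2}\psi+2r^{-1}n_0)+\Lb n_++rJ_+,\label{n1}\\
\Lb b&=-\nabla_-(r^{-2}\psi+2r^{-1}n_0)+Ln_-+rJ_-,\label{n2}\\
L\psi&=2\dvo(n_+-b)+r^2(J_0+\rho),\label{n3}\\
\Lb\psi&=2\dvo(a-n_-)+r^2(J_0-\rho).\label{n4}
\end{align}
These formulas hold for any complex two-form. For a closed one, \eqref{n1} and \eqref{n4} give
\begin{equation}\label{RW}
\W\psi=\mathcal Nn,\qquad \W=L\Lb-r^{-2}\Delta_\omega=r\Box r^{-1},\quad \mathcal Nn=2r^{-1}\Delta_\omega n_0+2\dvo(\Lb n_+-Ln_-).
\end{equation}

We say that a two-form $\F$ satisfies $\HH(q)$ if
\[
\F\in S^Z(t^{-q})\ \text{ in }\Din,\qquad a\in[0,q-1],\quad c\in[1,q-1],\quad b\in[2,q-1]\ \text{ in }\Dout .
\]
Our goal is $\HH(p)$.

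\subsection{The constitutive law near infinity}
For $r\ge R_*$ the relation \eqref{A} takes the form
\[
n=\mu(a+c\,\omega+b),\qquad \mu=(\A-1)(\A+1)^{-1}.
\]
This way of encoding a conformal structure is the one used in \cite{DS}.

\begin{lemma}\label{l:mu}
In $\Dout$ we have $\mu\in[1,1]$ and $L\mu\in[2,2]$. Moreover $\mu=\mu_{lr}+\mu'$, where
\begin{gather}
\mu_{lr}V_+=\frac1{2r}CV_+,\qquad \mu_{lr}\,\omega=-\frac1{2r}(\dvo C)_-,\label{mulr}\\
\mu'\in[2,1],\qquad (\partial_t\mu')\Pi_+\in[2+\sigma,2],\qquad (\partial_uC)\,\Pi_+\mu'\Pi_+\in[2+\sigma,2].\label{musr}
\end{gather}
\end{lemma}

Since $C\Pi_+=\Pi_-C$, both vectors in \eqref{mulr} lie in the range of $\Pi_-$.

\begin{proof}
The matrix $\mu$ is an analytic function of $\dot g=g-m$. By \eqref{h}, $\mu\in[1,1]$ and $\partial\mu\in[1,2]$, so \eqref{S} gives $L\mu\in[2,2]$. By \eqref{A}, the linear part $\mu_1$ of $\mu$ is given by
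\[
2\mu_1[\dot g]V=(\dot g_{jl})V-\tfrac12(\dot g_{00}+\dot g_{ll})V-i\,(\dot g_{0j})\times V .
\]
Let $\dot g_L$ and $\dot g_{\Lb}$ be the tangential vectors with components $\dot g(L,e_A)$ and $\dot g(\Lb,e_A)$, and let $\hat g$ be the trace-free part of $\dot g(e_A,e_B)$. Then
\begin{equation}\label{mu1}
\begin{split}
2\mu_1[\dot g]V_+&=-\tfrac12\dot g(L,L)V_++(\dot g_L\cdot V_+)\,\omega+\hat gV_+,\\
2\mu_1[\dot g]\,\omega&=(\dot g_L)_+-\tfrac12\big(\dot g(L,\Lb)+\dot g(e_A,e_A)\big)\omega-(\dot g_{\Lb})_- .
\end{split}
\end{equation}
For $\dot g=g_{lr}$ we have $\dot g(L,\cdot)=0$, $\dot g_{\Lb}=r^{-1}\dvo C$ and $\dot g(e_A,e_B)=r^{-1}C_{AB}$. So $\mu_{lr}:=\mu_1[g_{lr}]$ satisfies \eqref{mulr}.

To find the quadratic part, let $X=\log(1+m^{-1}\dot g)$, so that $g$ is the pullback of $m$ by $e^{X/2}$. The trace of $X$ only contributes a conformal factor. Let $Y$ be the derivation of two-forms induced by the trace-free part of $X/2$. As for any symmetric trace-free endomorphism, $Y$ interchanges the flat eigenspaces $\{\E=\Psi\}$ and $\{\E=-\Psi\}$ of the Hodge star. The space \eqref{A} is the image of the first one under $e^Y$, so $\mu$ is the restriction of $\tanh Y$. This is odd in $X$, and hence
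\[
\mu=\mu_1\big[\dot g-\tfrac12\dot g\,m^{-1}\dot g\big]+O(\dot g^3).
\]
Since $g_{lr}\in[1,1]$ and $g_{sr}\in[2,1]$, we obtain
\[
\mu'\in\mu_1[g_{sr}]-\tfrac12\mu_1[g_{lr}m^{-1}g_{lr}]+[3,2].
\]
The tensor $g_{lr}m^{-1}g_{lr}\in[2,2]$ annihilates $L$, and its angular part $r^{-2}C^2$ is pure trace. By \eqref{mu1} its contribution vanishes on the range of $\Pi_+$. Now \eqref{musr} follows from \eqref{mu1} and \eqref{af3}.
\end{proof}

\section{Bounds in Minkowski space}\label{s:flat}

We use repeatedly that $Z^j\partial^l\Box^{-1}f$ is a linear combination of the functions $\partial^l\Box^{-1}Z^{\le j}f$. We also use the one dimensional reduction of \cite{MTT0}, which follows from the positivity of the fundamental solution. For $f$ supported in the cone and written in null coordinates, it reads
\begin{equation}\label{1d}
r|\Box^{-1}f|\lesssim\int_u^v\int_1^u (v'-u')\sup_\omega|f(u',v',\omega)|\,du'dv' .
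\end{equation}

\begin{lemma}\label{l:T}
Let $f$ be smooth in $\Dout$ and supported in $\{u\ge10\}$, and let $k\ne\lambda$. Assume that $\Lb f\in[k,\lambda+1]$, and that $f\in S^Z(t^{-\lambda})+LS^Z(t^{1-\lambda})$ in the region $\{v/4\le u\le v/3\}$. Then $f\in[k,\lambda]$. If $\lambda>k$, one may add to $\Lb f$ a term $e$ with $\int|Z^je|\,du\lesssim_jv^{-\lambda}$ on all incoming rays.
\end{lemma}

\begin{proof}
The hypotheses are stable under $\partial_t,\partial_r,\Omega,S$, so it is enough to bound $|f|$. If $\lambda<k$ we integrate along the incoming ray from $u=1$. If $\lambda>k$, then $f(u,v,\omega)$ differs by $O(v^{-k}u^{k-\lambda})$ from its average over $u'\in[v/4,v/3]$. This average is $O(v^{-\lambda})$, as one sees by writing $L=2v^{-1}(S-u\partial_u)$ and integrating by parts.
\end{proof}

The next lemma shows that up to two time derivatives in the source give extra decay. No improved bounds on the derivatives of the source are needed for this. The mechanism is that of \cite{KS}.

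\begin{lemma}\label{l:M}
Let $k\ge2$, $\gamma\le k-1$ and $\gamma<\lambda-2$. Let $f\in\frac tr[k,\lambda]$ be supported in $\{r\ge1,\ u\ge10\}$, and let $y=r\Box^{-1}(f/r)$ be the forward solution of $\W y=f$. Then in $\Dout$
\[
\partial_t^jy\in[0,\gamma+j],\qquad j=0,1,2 .
\]
\end{lemma}

\begin{proof}
We use \eqref{1d} and separate the regions $v'\ge2u'$ and $v'\le2u'$:
\[
|Z^ly|\lesssim\int_u^\infty\!\!\int_1^u\frac{v'}{v'-u'}\,(v')^{-k}(u')^{k-\lambda}du'dv'\lesssim u^{1-k}\int_1^u(u')^{k-\lambda}du'+u^{2-\lambda}\lesssim u^{-\gamma}.
\]
It follows that $\Lb Ly=r^{-2}\Delta_\omega y+f\in[2,\gamma+2]$ in $\Dout$. We apply Lemma~\ref{l:T} to $Ly$, with a first index in $\{1,2\}$ different from $\gamma+1$, and get $Ly\in[1,\gamma+1]$. By \eqref{S}, $\Lb y\in[0,\gamma+1]$. The identities
\[
u\Lb^2y=2S\Lb y-vL\Lb y,\qquad vL^2y=2SLy-u\Lb Ly
\]
then show that $\Lb^2y$ and $L^2y$ are in $[0,\gamma+2]$.
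\end{proof}

In the interior, regularity with respect to $S$ makes $\Box^{-1}$ behave like $\Delta^{-1}$.

\begin{lemma}\label{l:K}
Let $f$ be smooth and supported in $\Din$, and let $(t,x)\in\Din$. Set
\[
f^*(y)=\sup_{t/3\le s\le t}|Z^{\le2}f(s,sy/t)| .
\]
Then
\[
|\partial\Box^{-1}f(t,x)|\lesssim\int\frac{f^*(y)}{|x-y|^2}\,dy,\qquad
|\partial^2\Box^{-1}f(t,x)|\lesssim\int\frac{f^*(y)}{|x-y|^2\la x-y\ra}\,dy .
\]
\end{lemma}

\begin{proof}
In Kirchhoff's formula we write the source point as $(s,sz)$ with $|z|\le\frac12$. With $\xi=x-tz$, this gives a superposition of Li\'enard--Wiechert potentials,
\[
\Box^{-1}f=\frac1{4\pi}\int\frac{s^3f(s,sz)}{d}\,dz,\qquad d=\sqrt{(z\cdot\xi)^2+(1-|z|^2)|\xi|^2},\quad s=t-\frac{d+z\cdot\xi}{1-|z|^2}.
\]
Here $t/3\le s\le t$, because $t-s=|x-sz|\le(t+s)/2$. For fixed $z$ and $j\geq 1$ we have $|\partial^jd^{-1}|\lesssim|\xi|^{-1-j}$ and $|\partial^js|\lesssim|\xi|^{1-j}$. Also $\partial_s[f(s,sz)]=s^{-1}Sf$ and $|\xi|\lesssim s$. Thus $j$ derivatives of the integrand are $O(t^3|\xi|^{-1-j}|S^{\le j}f|)$. Setting $y=tz$ gives the first bound.

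To prove the second bound at a point $(t_1,x_1)$, split $f$ using $\phi(s,y)=\phi_0(t_1y/s-x_1)$, where $\phi_0\in C_0^\infty$ equals one on the unit ball. Then $S\phi=0$, and $S^{\le1}\partial\phi=O(1)$ for $s\approx t_1$. For $(1-\phi)f$ we have $|\xi|\ge1$, and we differentiate the integrand twice. For $\phi f$ we apply the first bound to $\partial(\phi f)$.
\end{proof}

The forward solution of $\partial_tV+i\curl(V+K)=0$ in $\R^{1+3}$ is divergence free and is given by
\[
V=\RR K:=-i(\partial_t-i\curl)\curl\Box^{-1}K .
\]
For $K$ supported in $\Din$, Lemma~\ref{l:K} shows that for $0<s\le3$ and $\epsilon>0$
\begin{equation}\label{R}
K\in S^Z(t^{-\lambda}\la r\ra^{-s})\ \Longrightarrow\ \RR K\in S^Z(t^{-\lambda}\la r\ra^{-s+\epsilon})\quad\text{in }\Din .
\end{equation}

\section{Charges and vector field estimates}\label{s:vf}

We need two elementary tools. The first is the Sobolev inequality in the variables $(\log t,\omega,Tr/t)$. For $R\lesssim T$ it gives, much as in \cite{MTT0},
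\begin{equation}\label{sob}
\|f\|_{L^\infty([T,2T]\times A_R)}\lesssim T^{-\frac12}R^{-1}\|Z^{\le4}f\|_{L^2(\{t\approx T,\ \la r\ra\approx R\})}.
\end{equation}
For bounded $R$ one uses the variables $(\log t,x)$ instead.

The second is a homotopy formula. Write each rotation as $e^X$ with $|X|\le\pi$, and set
\[
\mathcal H\G=-\int_{SO(3)}\int_0^1(e^{\theta X})^*\iota_X\G\,d\theta\,d(e^X).
\]
By Cartan's formula, every closed form $\G$ satisfies
\begin{equation}\label{homot}
\G=\bar\G+d\,\mathcal H\G .
\end{equation}
The operator $\mathcal H$ acts on each sphere separately. It maps $S^Z(w)$ to $S^Z(\la r\ra w)$ for weights $w=w(t,r)$.

By \eqref{sob} and $\kappa\lesssim1$, our source satisfies
\begin{equation}\label{Gpt}
\G\in S^Z(t^{-p}\la r\ra^{-\frac12}).
\end{equation}

\begin{lemma}\label{l:source}
There is a two-form $\F^0$, which vanishes for $t\le t_0+1$ and for $u\le10$ and satisfies $\HH(p)$, such that $\E^0=\Psi^0$ for $r\ge2R_*$ and $\check\F=\F-\F^0$ is closed and chargeless.
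\end{lemma}

\begin{proof}
Let $\epsilon_{\Sp}$ be the area form of the unit sphere. Up to a closed multiple of $dt\wedge dr$, the average $\bar\F$ equals $Q\,\epsilon_{\Sp}$, where $4\pi Q=-\int_{|x|>r}\bar\rho\,dx$. By \eqref{homot}, $\G=d\mathcal B$ with $\mathcal B=\mathcal H\G+Q\,\epsilon_{\Sp}$. The Sobolev inequality along $S$ and the last term in $\kappa$ give $\|Z^j\bar\rho(t)\|_{L^1}\lesssim t^{-p}$. Together with \eqref{Gpt}, this shows that $\mathcal B\in S^Z(t^{-p})$ for $r\le2R_*$. (If there is no black hole, we use $4\pi Q=\int_{|x|<r}\bar\rho\,dx$ near the origin.)

The form $\G'=d(\chi\mathcal B)=\chi\G+d\chi\wedge\mathcal B$ is closed in $\R^{1+3}$. Let $\F'$ be the forward solution of the flat system $d\F'=\G'$, $\E'=\Psi'$, and set $\F^0=\F'+(1-\chi)\mathcal B$. Then $\check\F$ is closed. It is chargeless, because its flux does not depend on $r$ and vanishes for large $r$. It remains to prove $\HH(p)$ for $\F'$. Its components are linear combinations of $\partial w$, where $w=\Box^{-1}\G'$.

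By the Sobolev inequality in $(\log t,\omega)$, for each $j$ and $T$ there is a function $\varphi_T$ so that
\[
|Z^{\le j}\G'|\le T^{-p}\varphi_T(Tr/t)\quad\text{for }\tfrac T4\le t\le T,\qquad \sum_RR^{\frac12}\|\varphi_T\|_{L^2(R,2R)}\lesssim1 .
\]
In particular $\|\varphi_T\|_{L^1}\lesssim1$, so $\int r\sup_\omega|Z^j\G'|\,du\lesssim v^{1-p}$ on incoming rays. By \eqref{1d}, $rw\in[0,p-2]$ in $\Dout$. Since $\Lb L(rw)=r^{-1}\Delta_\omega w+r\G'$, Lemma~\ref{l:T} gives $L(rw)\in[2,p-1]$. Then \eqref{S} gives $\Lb(rw)\in[0,p-1]$. Thus $r\partial w$ and $r\Psi'$ are in $[0,p-1]$. Applying Lemma~\ref{l:T} to \eqref{n4} and then to \eqref{n2}, with $n'=0$, we obtain $\psi'\in[0,p-2]$ and $b'\in[2,p-1]$.

For the interior bound, note that $\Box((1-\zeta)w)\in(1-\zeta)\G'+S^Z(t^{-p-1})$ is supported in $\Din$. Lemma~\ref{l:K} bounds $\partial((1-\zeta)w)$ and its $Z$ derivatives by
\[
t^{-p}\int_{|y|\le t}\frac{\varphi_t(|y|)+t^{-1}}{|x-y|^2}\,dy\lesssim t^{-p}\Big(1+\int\varphi_t(s)\,\frac sr\log\frac{r+s}{|r-s|}\,ds\Big)\lesssim t^{-p}.
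\]
In the last step we used that the kernel has norm $O(R^{1/2})$ in $L^2(R,2R)$.
\end{proof}

We mark the components of $\check\F$ with a check. They satisfy
\begin{equation}\label{check}
\partial_t\check\Psi+i\curl(\A\check\Psi+K)=0,\qquad K=\A\Psi^0-\E^0\in S^Z(\la r\ra^{-1}t^{-1}u^{1-p}).
\end{equation}
For $r\ge2R_*$ we have $\check n=n$. So in this region $\check a,\check b,\check\psi$ solve \eqref{n1}--\eqref{RW} with the same $n$ and with no sources.

Let $\Gamma$ denote either $S$, acting on components, or a Lie derivative along a rotation. The latter commutes with $\partial_t$, $\dv$ and $\curl$, while $\partial S=(S+1)\partial$. Writing $V^{(j)}$ for any $\Gamma^jV$, we thus have schematically
\begin{equation}\label{comm}
\mathcal PV^{(j)}=\Gamma^{\le j}\mathcal PV+\sum_{l<j}\big(\curl(h_*V^{(l)}),\,0\big),
\end{equation}
where $h_*$ stands for matrices which satisfy \eqref{h}. If $V$ is chargeless, then so is $V^{(j)}$.

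\begin{lemma}\label{l:temp}
We have $\F\in S^Z(t^2)$.
\end{lemma}

\begin{proof}
By \eqref{check} and \eqref{comm}, $\mathcal P\check\Psi^{(j)}=(\curl K_j,0)$ with $K_j=\Gamma^{\le j}K+\sum_{l<j}h_*\check\Psi^{(l)}$. We cut off $K_j$ between the times $T$ and $T+1$ and solve forward. The solution is chargeless and agrees with $\check\Psi^{(j)}$ for $t\le T$. Only $O(\log T)$ dyadic values of $R$ contribute, so \eqref{led2} gives
\[
\|\check\Psi^{(j)}\|_{LE^k(t\le T)}\lesssim T^{\frac12}+\log T\sum_{l<j}\|\check\Psi^{(l)}\|_{LE^{k'+1}(t\le T+1)} .
\]
By induction on $j$, the left side is $O(T^{1/2}\log^jT)$ for all $k$. The Sobolev embedding on unit balls concludes the proof.
\end{proof}

\section{Improved bounds in the interior}\label{s:int}

The following lemma takes the place of the zero resolvent bound.

\begin{lemma}\label{l:zero}
Let $\Theta$ be chargeless and supported in $\Din\cap\{t\ge t_0+1\}$. If
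\[
\Theta\in S^Z(t^{1-\lambda}\la r\ra^{-\frac52}),\qquad \mathcal P\Theta\in S^Z(t^{-\lambda}\la r\ra^{-\frac52}),
\]
then $\Theta\in S^Z(t^{-\lambda})$.
\end{lemma}

\begin{proof}
Set $|f|_{k,R}=\sup_TT^{\lambda-\frac12}\|\partial^{\le k}f\|_{L^2([T,2T]\times A_R)}$. For $f\in S^Z(t^{-\lambda}\la r\ra^{-s})$ this is $O(R^{\frac32-s})$. By \eqref{sob} it suffices to prove that
\begin{equation}\label{ind}
|\Theta^{(j)}|_{k,R}\lesssim R^{\frac12}\qquad\text{for all }j,k .
\end{equation}
We use induction on $j$, and assume \eqref{ind} for all $l<j$ and all $k$.

Let $l<j$. We have $\partial_t\Theta^{(l)}=t^{-1}(S-x\cdot\nabla_x)\Theta^{(l)}\in S^Z(t^{-\lambda}\la r\ra^{-3/2})$. We solve \eqref{comm} for $\curl\Theta^{(l)}$ and $\dv\Theta^{(l)}$. The terms which contain $h$ or $h_*$ contribute $O(R^{-1/2})$, so
\[
|\curl\Theta^{(l)}|_{k,R}+|\dv\Theta^{(l)}|_{k,R}+R^{-1}|\Theta^{(l)}|_{k,R}\lesssim1 .
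\]
For large $R$, the interior div-curl estimate on annuli gives $|\nabla_x\Theta^{(l)}|_{k,R}\lesssim1$. For bounded $R$ this is part of the induction hypothesis. In $\Din$ we have $\partial h_*\in S^Z(\la r\ra^{-2})$, and therefore $|\curl(h_*\Theta^{(l)})|_{k,R}\lesssim R^{-1}$. Using \eqref{comm} again, we arrive at
\[
|\mathcal P\Theta^{(j)}|_{k,R}+|t^{-1}\Theta^{(j)}|_{k,R}\lesssim R^{-1}.
\]
Now let $\phi\in C_0^\infty(\frac12,4)$ equal one on $[1,2]$. Then
\[
\|\mathcal P(\phi(t/T)\Theta^{(j)})\|_{LE^{*,k'}}\lesssim T^{\frac12-\lambda}\sum_RR^{-\frac12}\lesssim T^{\frac12-\lambda},
\]
and \eqref{led2} yields \eqref{ind}.
\end{proof}

\begin{proposition}\label{p:int}
Let $q\le q'\le p$. If $\check\Psi\in S^Z(t^{-q})$ in $\Din$ and $\check\Psi\in S^Z(t^{-q'})$ in $\Din\cap\Dout$, then $\check\Psi\in S^Z(t^{-q'})$ in $\Din$.
\end{proposition}

\begin{proof}
By iteration we may assume that $q'\le q+1$. Let $\chi_1=\chi(1-\zeta)$ and $h_1=\chi_1h$. The average of the chargeless form $\check\F$ is a multiple of $dt\wedge dr$. Hence, by \eqref{homot},
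\[
\tilde\F=\chi_1\check\F+d\chi_1\wedge\mathcal H\check\F
\]
is a closed form in $\R^{1+3}$. It is supported in $\Din$ and equals $\check\F$ for $2R_*\le r\le t/4$. Its components satisfy $\tilde\Psi\in S^Z(t^{-q})$ and
\[
\tilde\E-\tilde\Psi=h_1\tilde\Psi+\chi_1K+K_{\rm out}+K_{\rm in}.
\]
Here $K_{\rm out}\in S^Z(t^{-q'})$ is supported in $\{t/4\le r\le t/2\}$, and $K_{\rm in}\in S^Z(t^{-q})$ is supported in $\{r\le2R_*\}$. Since $\tilde\F$ is closed, $\tilde\Psi=\RR(\tilde\E-\tilde\Psi)$. We define
\[
V_1=\RR(\chi_1K+K_{\rm out}),\qquad V_2=\RR h_1V_1,\qquad V_3=\RR h_1V_2,\qquad V=V_1+V_2+V_3 .
\]
Take $\epsilon=\frac1{10}$. By Lemma~\ref{l:K}, $V_1\in S^Z(t^{-q'}\la r\ra^{\epsilon})$ in $\Din$. In the region $r\le t/5$, which is away from the support of $K_{\rm out}$, the same lemma gives $V_1\in S^Z(t^{-q'})$. By \eqref{R}, $V_2\in S^Z(t^{-q'}\la r\ra^{-1+2\epsilon})$ and $V_3\in S^Z(t^{-q'}\la r\ra^{-2+3\epsilon})$. So $V\in S^Z(t^{-q'})$ for $r\le t/5$.

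Iterating the equation for $\tilde\Psi$ three times and using \eqref{R}, we find in $\Din$
\[
\tilde\Psi-V=(\RR h_1)^3\tilde\Psi+\sum_{l=0}^2(\RR h_1)^l\RR K_{\rm in}\in S^Z(t^{-q}\la r\ra^{-\frac52}).
\]
For $r\le t/5$ the same bound holds for $\check\Psi-V$. In that region \eqref{check} gives
\[
\mathcal P(\check\Psi-V)=\Big(-i\curl\big((1-\chi_1)(K+hV)+h_1V_3\big),\ 0\Big)\in S^Z(t^{-q'}\la r\ra^{-\frac52}).
\]
The field $V$ is chargeless, as it is divergence free in $\R^3$. Let $\zeta_1(r/t)$ equal one for $r\le t/8$ and vanish for $r\ge t/5$. Then Lemma~\ref{l:zero} applies to $\Theta=\zeta_1(\check\Psi-V)$ with $\lambda=q'$. This gives the desired bound for $r\le t/8$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

In this section all classes refer to $\Dout$ unless stated otherwise. By \eqref{Gpt},
\begin{equation}\label{Gout}
r\G\in[3,q],\qquad r^2\G\in[2,q-1]\qquad\text{for }q\le p-\tfrac12 .
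\end{equation}

\subsection{A first peeling estimate}

\begin{lemma}\label{l:start}
$\F$ satisfies $\HH(q)$ for some $q\in\R$.
\end{lemma}

\begin{proof}
Let $[k]$ be the union of the classes $[k,\lambda]$ over $\lambda$. Integration along incoming rays from $u=1$ preserves $[k]$. Suppose that $a,b,c\in[k]$ with $k\le0$, so that $n\in[k+1]$. Then \eqref{n4} gives $\psi\in[k]$, hence $c\in[k+1]$, and \eqref{n2} gives $b\in[k+2]$. By Lemma~\ref{l:mu}, $n_+\in[k+2]$, so \eqref{n1} shows that $La\in[k+2]$. We integrate along outgoing rays from $r=t/8$, where $t\approx u$. This gives $a\in[k+1]$ if $k<-1$, and $a\in[0]$ if $k>-1$.

By Lemma~\ref{l:temp} we can start from a negative half-integer $k$. After finitely many steps we reach $k=0$, and then $a\in[0]$, $c\in[1]$ and $b\in[2]$.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{p:iter}
Assume that $\F$ satisfies $\HH(q)$ with $q\le p-\frac12$. Let $q<q'<q+1$, with $q'\le p$ and $q'\ne3$. Then $\F$ satisfies $\HH(q')$.
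\end{proposition}

\begin{proof}
\emph{Step 1: Consequences of $\HH(q)$.} By Lemma~\ref{l:mu},
\begin{equation}\label{nform}
n\in\frac1{2r}\big(Ca-c\,(\dvo C)_-\big)+\mu'a+[3,q].
\end{equation}
The first term lies in the range of $\Pi_-$. Hence, using \eqref{musr},
\begin{equation}\label{nbd}
n\in[1,q],\qquad n_+,n_0\in[2,q],\qquad (\partial_uC)\,n_+\in[2+\sigma,q+1],
\end{equation}
and $\psi\in[0,q-2]$. The equations \eqref{n1}--\eqref{n4} and \eqref{Gout} now give
\[
La,\ \Lb b\in[2,q],\qquad L\psi\in[2,q-1],\qquad \Lb\psi\in[0,q-1].
\]
It follows from \eqref{S} that $Lb\in[3,q]$, and from $c=r^{-1}\psi+n_0$ that $Lc\in[2,q]$. Since $L\mu\in[2,2]$, we conclude that
\begin{equation}\label{Ln}
Ln\in[2,q+1].
\end{equation}

\emph{Step 2: The expansion of $n$.} Let $If=-\int_0^\infty f(t+s,r+s,\omega)\,ds$. This is a right inverse of $L$, it commutes with $\partial_t$, and it maps $[k+1,\lambda+1]$ to $[k,\lambda]$ for $k>0$. The functions $\psi_\infty=\psi-IL\psi$ and $a_\infty=a-ILa$ depend only on $(u,\omega)$. They are the limits of $\psi$ and $a$ along outgoing rays, together with all their $\partial_t,\Omega,S$ derivatives. Thus
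\[
\psi_\infty\in[0,q-2],\qquad \partial_u\psi_\infty,\ a_\infty\in[0,q-1],\qquad \psi-\psi_\infty\in[1,q-2].
\]
In particular $c\in r^{-1}\psi_\infty+[2,q-1]$. Writing $\Lb n_+=2\partial_tn_+-Ln_+$ in \eqref{n1}, we get $La\in r^{-2}\nabla_+\psi_\infty+2\partial_tn_++[3,q]$. Therefore
\[
a\in a_\infty-r^{-1}\nabla_+\psi_\infty+2\partial_tIn_++[2,q-1].
\]
We insert these expansions in the first term of \eqref{nform}. Since $LC=0$, \eqref{nbd} gives
\[
r^{-1}C\,\partial_tIn_+=\partial_t(r^{-1}C\,In_+)-r^{-1}I\big((\partial_uC)n_+\big)\in\partial_t[2,q]+[2+\sigma,q+1].
\]
For the second term of \eqref{nform}, we add \eqref{n3} and \eqref{n4} and use \eqref{hodge} to get $a\in\partial_t\mathcal D_+\psi+[1,q-1]$. Then, by \eqref{musr},
\[
\mu'a\in\partial_t(\mu'\mathcal D_+\psi)-(\partial_t\mu')\mathcal D_+\psi+[3,q]\subset\partial_t[2,q-1]+[2+\sigma,q].
\]
Altogether we have shown that
\begin{equation}\label{nexp}
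n-n^\sharp\in\partial_t[2,q-1]+[2+\sigma,q],\qquad n^\sharp=r^{-1}f_1(u,\omega)+r^{-2}f_2(u,\omega),
\end{equation}
where $f_1$ and $f_2$ lie in the range of $\Pi_-$ and are given by
\[
f_1=\tfrac12Ca_\infty,\qquad f_2=-\tfrac12\big(C\nabla_+\psi_\infty+\psi_\infty(\dvo C)_-\big)=-\tfrac12\Pi_-\dvo(\psi_\infty C).
\]
The last identity is where we use the exact coefficient of $du\,d\omega^A$ in \eqref{glr}.

\smallskip
\emph{Step 3: The Newman--Penrose cancellation.} We have $\mathcal Nn^\sharp=2r^{-2}\dvo f_1+4r^{-3}\dvo f_2$. The projection $\Pi_-$ is parallel on $\Sp$, and $\Pi_-C$ is again symmetric and trace-free. So $\dvo f_2$ is the double divergence of a symmetric trace-free tensor. It is therefore orthogonal to the spherical harmonics with $\ell\le1$, whose Hessians are pure trace. Thus we can solve
\[
(\Delta_\omega+2)y_1=-4\dvo f_2,\qquad \Delta_\omega y_0=-2\dvo f_1-2\partial_uy_1
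\]
for functions $y_1,y_0$ of $(u,\omega)$, with $y_1$ supported on $\ell\ge2$ and $y_0$ on $\ell\ge1$. A direct computation gives
\[
\W(y_0+r^{-1}y_1)=-r^{-2}(\Delta_\omega y_0+2\partial_uy_1)-r^{-3}(\Delta_\omega+2)y_1 .
\]
As $f_2\in[0,q-2]$ and $f_1,\partial_uf_2\in[0,q-1]$, the function $\psi^\sharp=y_0+r^{-1}y_1$ satisfies
\begin{equation}\label{sharpeq}
\W\psi^\sharp=\mathcal Nn^\sharp,\qquad \psi^\sharp\in[0,q-1].
\end{equation}

\emph{Step 4: The bound for the radial flux.} In this step the classes refer to the whole cone, and all sources are supported in $\{r\ge1,\ u\ge10\}$. Let $y=\chi\check\psi-\zeta\psi^\sharp$. By \eqref{RW} and \eqref{sharpeq},
\[
\W y=\mathcal N(\chi n-\zeta n^\sharp)+[\mathcal N,\zeta]n^\sharp-[\W,\zeta]\psi^\sharp+e ,
\]
where $e\in S^Z(t^{-q})$ is supported in $\{r\le2R_*\}$. The two commutators are supported in $\{t/4\le r\le t/2\}$ and belong to $\partial_{t,r}S^Z(t^{-q})+S^Z(t^{-q-1})$. In $\Din$ we have $n\in S^Z(t^{-q})$, so \eqref{nexp} gives
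\[
\chi n-\zeta n^\sharp=\zeta(n-n^\sharp)+(\chi-\zeta)n\in\partial_t[2,q-1]+[2+\sigma,q].
\]
The identity $\partial_rf=r^{-1}(S+1)f-\partial_t(tf/r)$ shows that $\partial_t$, $\partial_r$ and $r^{-1}$, and hence also $\mathcal N$, map $[k,\lambda]$ into $\partial_t\big(\frac tr[k,\lambda]\big)+\frac tr[k+1,\lambda+1]$. Consequently
\[
\W y\in\partial_t^2\Big(\frac tr[2,q-1]\Big)+\partial_t\Big(\frac tr[2+\sigma,q]\Big)+\frac tr[3+\sigma,q+1].
\]
To the term with $j$ time derivatives we apply Lemma~\ref{l:M} with $\gamma=q'-2-j$. In all three cases the condition $\gamma<\lambda-2$ reads $q'<q+1$. The condition $\gamma\le k-1$ reads $q'\le5$ for $j=2$, and $q'\le4+\sigma$ for $j=0,1$. In view of \eqref{sharpeq}, we obtain
\begin{equation}\label{psinew}
\check\psi\in[0,q'-2]\quad\text{in }\Dout .
\end{equation}

\emph{Step 5: The other components.} By \eqref{n2}, \eqref{nbd}, \eqref{Ln} and \eqref{psinew}, we have $\Lb\check b\in[2,q']$. By \eqref{n3} and \eqref{hodge},
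\[
\check b=\mathcal D_-\dvo n_+-\tfrac12L\mathcal D_-\check\psi\in[0,q'-1]+L[0,q'-2].
\]
Since $q'\ne3$, Lemma~\ref{l:T} gives $\check b\in[2,q'-1]$. Then $L\check\psi\in[2,q'-1]$ by \eqref{n3}, so $\Lb\check\psi\in[0,q'-1]$ by \eqref{S}, and $\check a\in[0,q'-1]$ by \eqref{n4} and \eqref{hodge}. Also $\check c=r^{-1}\check\psi+n_0\in[1,q'-1]$.

In particular $\check\Psi\in S^Z(t^{-q'})$ in $\Din\cap\Dout$, and Proposition~\ref{p:int} extends this bound to $\Din$. The same bound follows for $\check\E=\A\check\Psi+K$. Adding back $\F^0$ gives $\HH(q')$.
\end{proof}

\subsection{Peeling estimates}
Starting from Lemma~\ref{l:start}, we choose $q_0<q_1<\dots<q_l=p$ with steps smaller than one, with $q_{l-1}\le p-\frac12$, and with no $q_i$ equal to $3$. Proposition~\ref{p:iter} then gives $\HH(p)$. By Lemma~\ref{l:mu} it follows that $n\in[1,p]$ and $n_+\in[2,p]$. So \eqref{comp} shows that in $\Dout$ the components of $\F$ in the three lines of \eqref{peel} belong to $[1,p]$, $[2,p]$ and $[3,p]$, respectively. In $\Din$ they are all $O(t^{-p})$, together with their Lie derivatives.

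Lie derivatives along $\partial_t$, $\Omega$ and $S$ respect the null decomposition. Those along $\partial_i$ couple only neighboring lines of \eqref{peel}, with coefficients in $S^Z(r^{-1})$. Since $F=\re\F$, Theorem~\ref{main} is proved. \qed

\medskip
The proof also applies to metrics which settle down to one for which local energy decay is known, such as the Schwarzschild metric.

\begin{corollary}
Let $g$ and $g_\infty$ satisfy (i), (ii), (iii) on $\mathcal M$, with $g-g_\infty\in S^Z(\la t\ra^{-\delta})$ in $\{r\le t/2\}$ for some $\delta>0$. Assume weak local energy decay for $g_\infty$ only. Let $F$ solve \eqref{max} for $g$, with compactly supported data and sources, and suppose that $F\in S^Z(\la t\ra^{d})$ for some $d$. Then $F$ decays at the rates in \eqref{peel}.
\end{corollary}

\begin{proof}
We used \eqref{led} only in Lemmas~\ref{l:temp} and~\ref{l:zero}. The first is now replaced by the hypothesis on $F$. In the proof of Proposition~\ref{p:int} we may assume that $q'\le q+\min(\delta,1)$. Changing $g$ to $g_\infty$ then changes $\mathcal P\Theta$ by an element of $S^Z(t^{-q'}\la r\ra^{-5/2})$, so we can apply Lemma~\ref{l:zero} for $g_\infty$.
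\end{proof}

\section{Small perturbations and optimality}\label{s:sharp}

We now return to the original time variable.

\begin{proposition}\label{p:small}
Let $\mathcal M=\R^+\times\R^3$ and fix $k_0$. If sufficiently many of the seminorms in \eqref{af1}, \eqref{af2} are at most $\varepsilon$, and $\varepsilon$ is small enough, then \eqref{led} holds with $k'=k$ for $k\le k_0$, uniformly in $\varepsilon$.
\end{proposition}

For a fixed $j$, the proof of Theorem~\ref{main} uses \eqref{led} for only finitely many $k$. So for such metrics \eqref{peel} holds unconditionally, with uniform constants.

\begin{proof}
In this proof a bar denotes complex conjugation. Let $\mathcal P\Psi=(J,\rho)$ and $\E=\A\Psi$, and set
\[
e=\bar\Psi\cdot\E,\qquad s(V)=iV\times\bar V,\qquad T_{jl}=e\,\delta_{jl}-2\re(\E_j\bar\Psi_l).
\]
Then $\omega\cdot s(V)=|V_+|^2-|V_-|^2$, and the energy and momentum identities are
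\begin{align*}
\partial_te+\dv s(\E)&=\bar\Psi\cdot(\partial_th)\Psi+2\re(\bar\E\cdot J),\\
\partial_ts_j(\Psi)+\partial_lT_{jl}&=-\bar\Psi\cdot(\partial_jh)\Psi+2\re(iJ\times\bar\Psi-\bar\rho\,\E)_j .
\end{align*}
We multiply the first by the ghost weight $2-\arctan u$, as in \cite{Al}, and the second by $f\omega_j$, where $f=r/(r+R)$. For $h=0$ the resulting bulk terms are
\[
\la u\ra^{-2}\big(|\Psi_0|^2+2|\Psi_-|^2\big)\qquad\text{and}\qquad f'\big(|\Psi_+|^2+|\Psi_-|^2\big)+(2f/r-f')|\Psi_0|^2\ge f'|\Psi|^2 .
\]
The bounds \eqref{h} hold with a factor $\varepsilon$. By \eqref{mulr} we also have, for $|\beta|\ge1$,
\begin{equation}\label{nullh}
|(1-\Pi_-)h\Pi_+|\lesssim\varepsilon\la u\ra\la r\ra^{-2},\qquad |(1-\Pi_-)(\partial^\beta h)\Pi_+|\lesssim\varepsilon\la r\ra^{-2}.
\end{equation}
Let $\Psi_g=\Psi-\Psi_+$. It follows that all the quadratic bulk terms in $\Psi$ which contain $h$ are bounded by a multiple of $\varepsilon\mathcal Q[\Psi]$, where $\mathcal Q[\Psi]=\la r\ra^{-2}|\Psi|^2+\la u\ra^{-2}|\Psi_g|^2$. They can be absorbed, and on any finite time interval we obtain
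\[
\|\Psi\|_{L^\infty L^2}^2+\|\Psi\|_{LE}^2+\iint\mathcal Q[\Psi]\lesssim\iint(|J_+|+|\rho|)|\Psi|+|J|\big(|\Psi_g|+\la r\ra^{-1}|\Psi|\big).
\]
This proves the case $k=0$.

Next we apply the last bound to $\partial^\alpha\Psi$ with $|\alpha|\le k$. The additional current $J'$ is a sum of terms $\mathbf e\times((\partial^\beta h)\partial^\gamma\Psi)$, with $\mathbf e$ a constant vector, $|\beta|\ge1$ and $|\gamma|\le k$. Since $\Pi_+(\mathbf e\times V_-)=0$, \eqref{h} and \eqref{nullh} give
\[
|J'|\lesssim\varepsilon\big(\la r\ra^{-2}+\la r\ra^{-1}\la u\ra^{-1}\big)|\partial^{\le k}\Psi|,\qquad
|J'_+|\lesssim\varepsilon\la r\ra^{-2}|\partial^{\le k}\Psi|+\varepsilon\la r\ra^{-1}\la u\ra^{-1}|(\partial^{\le k}\Psi)_g| .
\]
Thus $J'$ contributes $O(\varepsilon)\iint\mathcal Q[\partial^{\le k}\Psi]$, which is again absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $f\in C_0^\infty(10,11)$ be real and nonzero. Let $\chi_0(r)$ vanish for $r\le1$ and equal one for $r\ge2$. We take
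\[
g=m+\eta\,dv^2,\qquad \eta=\varepsilon\chi_0(r)\,r^{-2-\sigma}f''(u).
\]
On the support of $\eta$ we have $\nu\approx r^{-1}$. So $g$ has order $\sigma$, with $M=C=0$ and with seminorms $O(\varepsilon)$. For small $\varepsilon$, Proposition~\ref{p:small} gives \eqref{led} and \eqref{peel} up to any fixed order, uniformly in $\varepsilon$.

By \eqref{A}, $\A$ equals $(1-\eta)/(1+\eta)$ on the range of $\Pi_+$ and is the identity on its orthogonal complement. Hence $n=-\eta a$. For solutions without sources, \eqref{RW} and \eqref{n4} become
\begin{equation}\label{ex}
\W\psi=-\Lb(\eta\Lb\psi).
\end{equation}
Let $w=(f(t-r)-f(t+r))/(2r)$. Then $\Psi^\flat=(\curl+i\partial_t)\curl(w\,\mathbf e_3)$ is a smooth solution of the flat system with compactly supported data. Its radial flux density is $\psi^\flat=-2r\omega_3\partial_rw$, which equals $\omega_3(f'(u)+f(u)/r)$ for $t\ge11$.

Let $\Psi$ be the solution for $g$ with the same data. Since $g=m$ for $t\le11$, the difference $\psi-\psi^\flat$ is the forward solution for the right side of \eqref{ex}. By \eqref{peel}, this right side is $O(\varepsilon)$ in as many seminorms of $[2,4]$ as we wish. Lemma~\ref{l:M} gives $|\Lb(\psi-\psi^\flat)|\lesssim\varepsilon$ in $\Dout$. Thus, on the support of $\eta$ and for large $t$,
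\[
\Lb\psi=2\omega_3f''(u)+O(\varepsilon+t^{-1}).
\]
Now $\psi/r=x\cdot\Psi$, whose gradient at the origin is $\Psi(t,0)$. Differentiating Kirchhoff's formula, we get for large $t$
\[
\Psi(t,0)=\frac1{4\pi}\int_{\Sp}\int_0^\infty\omega\,\big(r^{-1}\W\psi+\partial_t\W\psi\big)(t-r,r\omega)\,dr\,d\omega .
\]
Along these rays $d/dr=-\Lb$. By \eqref{ex}, the second term integrates to zero, and the first can be integrated by parts. For the third Cartesian component this yields
\[
\Psi^3(t,0)=\frac1{4\pi}\int_{\Sp}\int_0^\infty\omega_3\,r^{-2}(\eta\Lb\psi)(t-r,r\omega)\,dr\,d\omega
=\frac\varepsilon3\Big(\frac2t\Big)^{4+\sigma}\Big(\|f''\|_{L^2}^2+O(\varepsilon+t^{-1})\Big).
\]
Since $|F|\approx|\Psi|$, the theorem follows once $\varepsilon$ is small.
\end{proof}

\end{document}
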